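# Limit laws for sums along chaotic orbits of Hamiltonian barred galaxy models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Probability density functions (pdfs) of sums of orbit coordinates have been used to classify chaos in barred galaxy models, with $q$-Gaussians ($1<q<3$) taken as the mark of weak chaos. We determine which shapes can persist as the sums get longer. We consider any $C^3$ rotating potential with 2 or 3 degrees of freedom and almost any sampling step. On the orbits of a compact energy surface with non-zero Lyapunov exponents, we prove that the distribution of a long sum is asymptotically the convolution of the distributions of its parts. No mixing rate, Markov structure or bound on sticking times is assumed. Consequently, for almost every such orbit, any limiting histogram is a stable law. A $q$-Gaussian limit requires $q=1$ or $q=2$, and only $q=1$ is possible under normalization by the standard deviation. For long windows, a $q$-Gaussian with any other index cannot survive one doubling of the window. We also give a necessary and sufficient condition for Gaussian convergence.

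## 1 Introduction

The chaotic orbits of a barred galaxy do not all behave alike. Some spread quickly over their energy surface, while others linger near islands of regular motion and help to support galactic structures [7, 18]. Both kinds have positive Lyapunov exponents, so one would like a statistical way to tell them apart.

Bountis, Manos and Antonopoulos [5] proposed to cut an orbit into windows, sum a coordinate over each window, and fit the resulting pdf by a $q$-Gaussian [24]. On four orbits they found indices mostly near 1 for strong chaos and above 2 for weak chaos. They interpreted the latter as quasi-stationary states of nonextensive statistics. Similar fits have been reported for other Hamiltonians [1] and for the standard map [23].

Little has been proved about these fits. Bountis, Veerman and Vivaldi [6] identified the Cauchy law ($q=2$) for the integrable standard map, and noted that the perturbed case was beyond rigorous analysis. Some stochastic models have exact $q$-Gaussian limits [2], while in others a good fit is known to be only approximate [13]. Ergodicity does not decide the matter, since every distribution is the limit law of some ergodic process [22]. Smooth systems with zero exponents are also very flexible [9].

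Limits are known to be stable for strongly mixing sequences [14] and for Gibbs–Markov maps [12]. These are the results closest to ours. They do not apply to a galactic flow, for which neither property is known. Moreover, the sampled flow has a neutral direction, and sums taken at discrete times are sensitive to displacements along it.

In this paper we obtain the classification for the galaxy model itself, assuming only that the Lyapunov exponents are non-zero. It replaces the fitted law of [5] by a convolution law with no free parameter, valid however sticky the motion is. It also shows that the $q$-Gaussian description of weak chaos fails for long windows, except possibly at $q=2$.

Section 2 presents the model and the facts we need from Pesin theory. Section 3 defines the distributions and states the results. In Sections 4 and 5 we prove that the sums spread out and that different windows become independent. Section 6 derives the consequences for the 2 and 3 degree of freedom (dof) models, and Section 7 summarizes them.

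## 2 The barred galaxy model

We study the Hamiltonian

$$H=\tfrac12|\mathbf p|^2+V(\mathbf x)-\Omega_b(xp_y-yp_x)=\tfrac12|\mathbf v|^2+\Phi(\mathbf x),\qquad \Phi=V-\tfrac12\Omega_b^2(x^2+y^2).$$

Here $\mathbf x\in\mathbb R^d$ with $d=2$ or $3$, $\mathbf v=\dot{\mathbf x}$, and $V$ is of class $C^3$. Let $X$ be a compact component of a regular level $H=E_j$. The flow $\varphi_t$ on $X$ is $C^2$, has no equilibria, and preserves the Liouville volume. The observable is $\eta=\mathbf e\cdot\mathbf x$ with $\mathbf e\neq0$, for example $x+y$, or $z$ when $d=3$. Its first three time derivatives are $C^1$ functions on $X$.

The model of [5] is of this kind. It has $\Omega_b=0.054$ and consists of a Miyamoto–Nagai disc of mass $0.82$ with scale lengths $3$ and $1$, a Plummer bulge of mass $0.08$, and a Ferrers bar of mass $0.1$ with major semi-axis $6$. The bar density is $C^{1,1}$, so $V\in C^3$. On the cylinder $x^2+y^2=81$,

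$$\Phi\ge-\frac{0.82}{\sqrt{97}}-\frac{0.08}{9}-\frac{0.1}{3}-\frac{81\,\Omega_b^2}{2}>-0.25 .$$

Inside the cylinder, $\Phi>-0.25$ for large $|z|$. So the inner part of every level with $E_j<-0.25$ is compact, and this range contains the four orbits of [5]. Almost every level is regular, by Sard's theorem applied to $\Phi$.

We call an orbit *chaotic* if it is Lyapunov regular and all its exponents on $X$, apart from the one along the flow, are non-zero. For 2 dof this means that the maximal exponent is positive, however small. For 3 dof it means that two exponents are positive. We use the following known facts.

**(P1)** [20, §9], [16]. Up to a null set, the chaotic orbits form countably many invariant sets of positive volume, the *chaotic components*. On each of them the flow is ergodic for the normalized volume $\mu$, and is either Bernoulli or a constant-time suspension of a Bernoulli map. Thus its factor on the Pinsker $\sigma$-algebra $\Pi$ is trivial or a circle rotation, and $\varphi_t$ is ergodic for all but countably many $t$. In the proofs we choose the time unit so that $\varphi_1$ is ergodic.

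**(P2)** [17, §3.1 and Theorem B]. There is a measurable partition $\xi$ into pieces of strong unstable manifolds such that $\operatorname{diam}\varphi_{-t}\xi(w)\le C(w)e^{-\lambda t}$ for $t\ge0$ and some $\lambda>0$. The $\sigma$-algebras $\mathcal F_n$ generated by $\varphi_{-n}\xi$ increase with $n$, generate all measurable sets, and have intersection $\Pi$.

**(P3)** [3, 20], [17, Corollary 6.1.4]. Up to a null set, a component is covered by countably many compact Pesin blocks. On a block, the local stable and unstable discs have uniform size, vary continuously in the $C^1$ topology, and contract exponentially in forward and backward time respectively. The union of the stable discs of a block that pass through a null subset of a transversal has zero volume. A $\mu$-null set meets the unstable manifold of $\mu$-almost every point in a set of zero leaf volume.

## 3 Statistical distributions of window sums

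Fix a sampling step $\Delta>0$. For a function $h$ on $X$ put

$$S_Mh=\sum_{i=1}^Mh\circ\varphi_{i\Delta},\qquad S_M=S_M\eta .$$

As in [5], an orbit starting at $w$ is cut into $N$ consecutive windows of $M$ samples each. The histogram of the window sums has distribution function

$$\widehat F_{M,N}(u)=\frac1N\#\{0\le j<N:\ S_M(\varphi_{jM\Delta}w)\le u\}.$$

On a chaotic component, let $F_M(u)=\mu(S_M\le u)$. Let $\sigma_M^2$ be the variance of $S_M$, and set $s_M=(S_M-\mathbb ES_M)/\sigma_M$. Distribution functions are compared in the supremum norm $\|\cdot\|$, which is unaffected by a common shift or rescaling. A star denotes convolution of laws.

A *$q$-Gaussian*, for $1<q<3$, is a law with density proportional to

$$[1+(q-1)\beta(s-s_0)^2]^{-1/(q-1)},$$

with any centre $s_0$ and any $\beta>0$. For $q=1$ it is a Gaussian. A non-degenerate law $G$ is *stable* if every power $G^{*k}$ differs from $G$ only by a shift and a rescaling.

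The following four theorems hold on every chaotic component, for all $\Delta$ outside a Lebesgue null set that depends on $X$ and $\eta$.

**Theorem 1 (convolution law).**

(a) $\mathbb E\|\widehat F_{M,N}-F_M\|\to0$ as $\min(M,N)\to\infty$.

(b) $\|F_{M+M'}-F_M*F_{M'}\|\to0$ as $\min(M,M')\to\infty$.

No relation between $M$ and $N$, or between $M$ and $M'$, is required.

**Theorem 2 (limit shapes).** *Fix any sequence $N(M)\to\infty$. Almost every chaotic orbit has the following property. Suppose that $\widehat F_{M,N(M)}(a_M+b_Ms)$ converges weakly to a non-degenerate law $G$, for some $a_M$ and $b_M>0$ that may depend on the orbit. Then $G$ is stable. In particular, $G$ can be a $q$-Gaussian only if $q=1$ or $q=2$. If $a_M$ and $b_M$ are the sample mean and standard deviation, as in [5], then $G$ is Gaussian.*

The next result concerns $q$-Gaussians that appear only temporarily.

**Theorem 3 (no $q$-Gaussian plateau).** *For every compact $J\subset(1,3)\setminus\{2\}$ there is $\varepsilon>0$, depending only on $J$, with the following property. For all large $M$, if $F_M$ is within $\varepsilon$ of a $q$-Gaussian with $q\in J$, then $F_{2M}$ is farther than $\varepsilon$ from every $q'$-Gaussian with $1\le q'<3$.*

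**Theorem 4 (Gaussian criterion).** *The variables $s_M$ converge in law to the standard Gaussian if and only if the family $\{s_M^2\}$ is uniformly integrable. Hence either Gaussian convergence holds, or $\sup_M\mathbb E|s_M|^p=\infty$ for every $p>2$.*

## 4 Spreading of the distributions

We must show that a small displacement along the flow changes $S_M$ by much less than the width of its distribution. The following lemma controls both quantities on the scale $\sqrt M$.

**Lemma 1.** *For almost every $\Delta$ there is a constant $C$ such that*

$$\mathbb E\sup_{|\tau|\le1}|S_M\dot\eta\circ\varphi_\tau|\le C\sqrt M\quad\text{for all }M, \tag{1}$$

$$\limsup_{M\to\infty}\ \sup_u\ \mu\big(|S_M-u|\le\varepsilon\sqrt M\big)\le C\varepsilon^{1/4}\quad\text{for all }\varepsilon>0. \tag{2}$$

*Proof.* Write $U_th=h\circ\varphi_t$ and $\theta=2\pi/\Delta$. Let $\rho$ be the spectral measure of $\eta$. For $j\le3$, the $j$-th time derivative $\eta^{(j)}$ has the finite spectral measure $\rho_j=\omega^{2j}\rho$. Define the maximal function

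$$\rho_j^*(\omega)=\sup_{\ell>0}\frac{\rho_j([\omega-\ell,\omega+\ell])}{2\ell}.$$

*Step 1: upper bounds.* By the Hardy–Littlewood inequality, $\rho_j^*$ is finite almost everywhere and the set $\{\theta:\rho_j^*(k\theta)>|k|^{1/2}\}$ has measure $O(|k|^{-3/2})$. The Borel–Cantelli lemma gives, for almost every $\theta$,

$$\rho_j^*(k\theta)\le C|k|^{1/2}\qquad(k\in\mathbb Z\setminus\{0\},\ j=2,3). \tag{3}$$

Let $j\in\{1,2\}$ and $0<\ell\le\theta/2$. For $k\ne0$,

$$\rho_j([k\theta-\ell,k\theta+\ell])\le4(k\theta)^{-2}\,2\ell\,\rho_{j+1}^*(k\theta)\le C\ell|k|^{-3/2}.$$

Also $\rho_j([-\ell,\ell])\le C\ell^2$. Summing over $k$ gives $\rho_j\{\operatorname{dist}(\omega,\theta\mathbb Z)\le\ell\}\le C\ell$. A dyadic decomposition of this distance then yields

$$\|S_M\eta^{(j)}\|_2^2=\int\frac{\sin^2(M\Delta\omega/2)}{\sin^2(\Delta\omega/2)}\,d\rho_j\le\int\min\Big(M^2,\frac{\theta^2}{4\operatorname{dist}(\omega,\theta\mathbb Z)^2}\Big)d\rho_j\le CM. \tag{4}$$

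The supremum in (1) is at most $|S_M\dot\eta|+\int_{-1}^1|S_M\ddot\eta\circ\varphi_\tau|\,d\tau$, so (1) follows.

*Step 2: a martingale approximation.* This step adapts the method of Peligrad and Wu [19] to a flow. Let $P$ be the orthogonal projection onto $K=L^2(\mathcal F_1)\ominus L^2(\mathcal F_0)$. By (P2), the spaces $U_nK$, $n\in\mathbb Z$, are orthogonal and span $L^2(\Pi)^\perp$. Put $g(t)=PU_t\dot\eta$. Since $\Pi$ is invariant under the flow,

$$\int_{\mathbb R}\|g(t)\|_2^2\,dt=\int_0^1\sum_n\|PU_nU_s\dot\eta\|_2^2\,ds=\|\dot\eta-\mathbb E(\dot\eta\mid\Pi)\|_2^2. \tag{5}$$

Let $\hat g(\omega)=\int e^{-i\omega t}g(t)\,dt$, in the sense of $L^2(\mathbb R;K)$, and set

$$I_n(\omega)=\int_0^ne^{-i\omega t}U_t\dot\eta\,dt,\qquad J_n(\omega)=\sum_{j=0}^{n-1}e^{-i\omega j}U_j\hat g(\omega).$$

Orthogonality gives $\|J_n\|_2^2=n\|\hat g(\omega)\|_2^2$. By the Fejér–Lebesgue theorem, $\|I_n\|_2^2/n\to2\pi f(\omega)$ almost everywhere, where $f$ is the density of the absolutely continuous part of $\rho_1$. Moreover,

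$$\frac1n\langle I_n,J_n\rangle=\Big\langle\frac1n\sum_{j=0}^{n-1}\int_{-j}^{n-j}e^{-i\omega t}g(t)\,dt,\ \hat g(\omega)\Big\rangle .$$

The weight with which $e^{-i\omega t}g(t)$ enters here is supported in $[-n,n]$ and differs from $(1-|t|/n)_+$ by at most $1/n$. Up to an error $O(n^{-1/2})$, the first entry is therefore a Fejér mean of $\hat g$. It converges to $\hat g(\omega)$ almost everywhere. Consequently

$$\|I_n-J_n\|_2^2/n\to2\pi f(\omega)-\|\hat g(\omega)\|_2^2\quad\text{for almost every }\omega.$$

This limit is non-negative. By (P1), $\mathbb E(\dot\eta\mid\Pi)$ has pure point spectrum, so $\int f$ is at most the right side of (5). By Plancherel's theorem, the integral of the limit is thus at most zero. We conclude that

$$\|I_n(\omega)-J_n(\omega)\|_2^2/n\to0\quad\text{for almost every }\omega. \tag{6}$$

For almost every $\theta$, (6) holds at all the points $k\theta$ with $k\ne0$. Integration by parts, the bound of Fejér means by the maximal function, and (3) give

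$$\|I_n(k\theta)\|_2^2/n\le C(k\theta)^{-2}\big(1+\rho_2^*(k\theta)\big)\le C|k|^{-3/2}. \tag{7}$$

By (6), $\|\hat g(k\theta)\|_2^2$ obeys the same bound.

Now let $s$ be uniform on $\mathbb R/\Delta\mathbb Z$ and independent of $w$. Define $R(s,w)=(s-1,\varphi_1w)$ and

$$Y_n(s,w)=\sum_{t\in(s+\Delta\mathbb Z)\cap[0,n)}\dot\eta(\varphi_tw),\qquad D(s,w)=\frac1\Delta\sum_{k\ne0}e^{ik\theta s}\,\hat g(k\theta)(w).$$

The $k$-th Fourier coefficient of $Y_n$ in $s$ is $I_n(k\theta)/\Delta$. For $k\neq0$, that of $\sum_{j<n}D\circ R^j$ is $J_n(k\theta)/\Delta$. The remaining term $I_n(0)=U_n\eta-\eta$ is bounded. Parseval's identity, (6), (7) and dominated convergence give

$$\Big\|Y_n-\sum_{j<n}D\circ R^j\Big\|_2=o(\sqrt n).$$

The function $D$ is real and $D(s,\cdot)\in K$, so the $D\circ R^j$ are stationary martingale differences. The map $R$ is ergodic unless some $e^{ik\theta}$, $k\ne0$, is an eigenvalue of $U_1$. This excludes only countably many $\Delta$. The central limit theorem for stationary ergodic martingale differences [4] therefore applies to $Y_n$.

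For $n=\lfloor M\Delta\rfloor$ and $s\in[0,\Delta)$, $Y_n$ differs by a bounded amount from $S_M\dot\eta\circ\varphi_s$, which has the law of $S_M\dot\eta$. Hence

$$S_M\dot\eta/\sqrt M\ \Rightarrow\ \mathcal N(0,\kappa^2),\qquad \kappa^2=\frac1\Delta\sum_{k\ne0}\|\hat g(k\theta)\|_2^2. \tag{8}$$

*Step 3: $\kappa>0$ for almost every $\Delta$.* We first show that $g\ne0$. Otherwise $\dot\eta$ is $\Pi$-measurable by (5), so by (P1) it is periodic or constant along almost every orbit. The same then holds for $\eta$, because $\eta$ is bounded. Almost every orbit is dense in the support of $\mu$. So $(\eta,\dot\eta)$ maps this support into a compact $C^1$ curve, which has zero area.

However, in terms of $\mathbf x$ and $\mathbf n=\mathbf v/|\mathbf v|$, the Liouville volume is proportional to $(E_j-\Phi)^{(d-2)/2}\,d\mathbf x\,d\mathbf n$. Its image under $(\mathbf e\cdot\mathbf x,\mathbf e\cdot\mathbf v)$ is absolutely continuous. This contradicts the positive volume of the component, so $g\ne0$.

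Next, $g(t)(w)$ is the difference of two averages of $\dot\eta\circ\varphi_t$, both taken over subsets of $\xi(w)$. By (P2),

$$|g(-t)(w)|\le C(w)e^{-\lambda t}\qquad(t\ge0).$$

For almost every $w$, the function $t\mapsto g(t)(w)$ is also square integrable. The Fourier transform of its restriction to $t>0$ is a Hardy function in the lower half-plane. The transform of its restriction to $t<0$ is holomorphic for $\operatorname{Im}\omega>-\lambda$. Thus $\hat g(\cdot)(w)$ is the nontangential boundary value of a function holomorphic in $-\lambda<\operatorname{Im}\omega<0$.

By the Luzin–Privalov uniqueness theorem, $\hat g(\cdot)(w)$ is either zero almost everywhere or non-zero almost everywhere. Since $g\neq0$, the second case occurs for a set of $w$ of positive measure. Fubini's theorem gives $\|\hat g(\theta)\|_2>0$ for almost every $\theta$.

*Step 4: proof of (2).* Put $y(\tau)=S_M(\varphi_\tau w)/\sqrt M$, and let $\gamma>0$. By (8), (4) and Markov's inequality, the event

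$$|y'(0)|\ge2\gamma,\qquad \int_0^{\gamma^2}|y''(\tau)|\,d\tau\le\gamma$$

fails with probability at most $C\gamma+o(1)$. On this event $y$ is monotone on $[0,\gamma^2]$, with $|y'|\ge\gamma$. It therefore spends time at most $2\varepsilon/\gamma$ in any interval of length $2\varepsilon$. Averaging over $\tau\in[0,\gamma^2]$ and using the invariance of $\mu$, we get

$$\sup_u\mu\big(|S_M-u|\le\varepsilon\sqrt M\big)\le2\varepsilon/\gamma^3+C\gamma+o(1).$$

Take $\gamma=\varepsilon^{1/4}$. ∎

From now on, $\Delta$ satisfies Lemma 1 and $\varphi_\Delta$ is ergodic.

## 5 Independence of different windows

The idea is to join the future of one random orbit to the past of another. Both sums then come from independent sources. The joined orbit does not have law $\mu$, but Eagleson's argument [10] shows that this does not matter.

**Lemma 2.** *Let $f_n$ be uniformly bounded functions with $\mathbb E|f_n\circ\varphi_\Delta-f_n|\to0$. Then $\int f_n\,d\mu'-\int f_n\,d\mu\to0$ for every probability $\mu'\ll\mu$.*

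*Proof.* Let $p=d\mu'/d\mu$. For each fixed $k$, the hypothesis gives $\int f_n\,(p\circ\varphi_{k\Delta}-p)\,d\mu\to0$. We may therefore replace $p$ by any of its ergodic averages, and these converge to 1 in $L^1(\mu)$. ∎

**Lemma 3.** *For every $0<\delta<1$ there are random points $A,B,Z$ and a random time $\tau$, with $|\tau|\le\delta$, such that:*

- *$A$ and $B$ are independent;*
- *the laws of $A$, $B$ and $Z$ are absolutely continuous with respect to $\mu$;*
- *$Z$ lies on the local stable disc of $A$, and $\varphi_\tau Z$ lies on the local unstable disc of $B$.*

*Proof.* Choose a subset $Q$ of a Pesin block with positive measure and sufficiently small diameter. For $a,b\in Q$, the stable disc of $a$ meets

$$\Sigma(b)=\bigcup_{|\tau|<\delta}\varphi_\tau W^u_{\rm loc}(b)$$

transversally in one point. Here we use that the only zero exponent is along the flow. Draw $A$ and $B$ independently from the normalized restriction of $\mu$ to $Q$, and let $Z$ be this intersection point.

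Let $\mathcal Z$ be a $\mu$-null set. Apply the last statement of (P3) to the sets $\varphi_{-\tau}\mathcal Z$ and use Fubini's theorem. This shows that $\mathcal Z\cap\Sigma(b)$ is null in $\Sigma(b)$ for almost every $b$. By (P3) again, the stable discs through this intersection fill zero volume. Hence $\mathbb P(Z\in\mathcal Z\mid B=b)=0$. ∎

Consider a future window and a past window, separated by any gap $L\ge0$:

$$S^+=S_M,\qquad S^-=S_{M'}\circ\varphi_{-(L+M')\Delta}.$$

**Lemma 4.** *As $m\to\infty$,*

$$\alpha(m):=\sup_{M,M'\ge m,\ L\ge0,\ u,v}\big|\mu(S^-\le u,\ S^+\le v)-F_{M'}(u)F_M(v)\big|\to0 .$$

*Proof.* Take any sequence of parameters with $M,M'\to\infty$. Let $\chi^-$ and $\chi^+$ be the indicators of $\{S^-\le u\}$ and $\{S^+\le v\}$. Composition with $\varphi_\Delta$ changes $S^\pm$ by a bounded amount. By (2), Lemma 2 therefore applies to $\chi^-$, $\chi^+$ and $\chi^-\chi^+$. It also applies to the indicators of the events that $S^\pm$ lies in a given sequence of intervals.

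Fix $\delta$, and take $A,B,Z,\tau$ from Lemma 3. Exponential contraction and the Lipschitz continuity of $\eta$ give

$$|S^+(Z)-S^+(A)|\le C_\delta,\qquad |S^-(\varphi_\tau Z)-S^-(B)|\le C_\delta,$$

uniformly in $M$, $M'$ and $L$. The first bound, (2) and Lemma 2 imply $\mathbb P(\chi^+(Z)\ne\chi^+(A))\to0$.

For the past sum we must also remove the shift $\tau$. Set

$$\Gamma(w)=\frac1{\sqrt{M'}}\sup_{|t|\le1}\Big|\frac{d}{dt}S^-(\varphi_tw)\Big|.$$

By (1), $\mathbb E\Gamma\le C$, and clearly $|\Gamma\circ\varphi_\Delta-\Gamma|\le C/\sqrt{M'}$. Lemma 2 applied to $\min(1,\sqrt\delta\,\Gamma)$ gives

$$\mathbb P\big(\Gamma(Z)\ge\delta^{-1/2}\big)\le C\sqrt\delta+o(1).$$

Outside this event, and for large $M'$,

$$|S^-(Z)-S^-(B)|\le\delta\sqrt{M'}\,\Gamma(Z)+C_\delta\le2\sqrt{\delta M'}.$$

Using (2) and Lemma 2 once more, we obtain

$$\limsup\mathbb P\big(\chi^-(Z)\ne\chi^-(B)\big)\le C\delta^{1/8},$$

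where $C$ does not depend on $\delta$. Since $A$ and $B$ are independent,

$$\begin{aligned}\int\chi^-\chi^+\,d\mu&=\mathbb E[\chi^-(Z)\chi^+(Z)]+o(1)\\&=\mathbb E\chi^-(B)\,\mathbb E\chi^+(A)+O(\delta^{1/8})+o(1)\\&=F_{M'}(u)F_M(v)+O(\delta^{1/8})+o(1).\end{aligned}$$

Finally let $\delta\to0$. ∎

*Proof of Theorem 1.* By (2), the largest atom of $F_M$ tends to zero. For fixed $k$ and large $M$, we can therefore choose $-\infty=u_0<u_1<\dots<u_k=\infty$ so that each interval $(u_{l-1},u_l]$ has $F_M$-mass at most $2/k$.

(a) Any two distinct windows form a time translate of a pair $(S^-,S^+)$. Thus $\widehat F_{M,N}(u)$ has mean $F_M(u)$ and variance at most $N^{-1}+\alpha(M)$. Monotonicity between the points $u_l$ gives

$$\mathbb E\|\widehat F_{M,N}-F_M\|\le\frac2k+k\sqrt{N^{-1}+\alpha(M)}.$$

Let $M,N\to\infty$ and then $k\to\infty$.

(b) Take $L=0$, so that $S^-+S^+$ has law $F_{M+M'}$. Choose the points $u_l$ for $F_{M'}$. The event $\{S^-+S^+\le u\}$ lies between the two events

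$$\bigcup_l\{u_{l-1}<S^-\le u_l,\ S^+\le u-u_l\},\qquad\bigcup_l\{u_{l-1}<S^-\le u_l,\ S^+\le u-u_{l-1}\}.$$

If $S^-$ and $S^+$ were independent, their probabilities would differ by at most $2/k$. Each true probability is within $2k\,\alpha(\min(M,M'))$ of its value under independence. Hence

$$\|F_{M+M'}-F_M*F_{M'}\|\le\frac2k+2k\,\alpha(\min(M,M')),$$

and we conclude as in (a). ∎

Convolution with a probability law does not increase $\|\cdot\|$. Induction therefore gives

$$\|F_{kM}-F_M^{*k}\|\to0\qquad\text{for each fixed }k. \tag{9}$$

## 6 Statistical distributions of the 2 and 3 dof models

For $1<q<3$, a $q$-Gaussian is, up to shift and scale, the Student law $G_q$ with density proportional to $(1+s^2)^{-(\nu+1)/2}$, where $\nu=(3-q)/(q-1)$. We need one classical property of these laws.

**Lemma 5.** *If $1<q<3$ and $G_q*G_q$ is a $q'$-Gaussian for some $q'\in[1,3)$, then $q=2$.*

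*Proof.* Let $T,T'$ be independent with law $G_q$. Then $\mathbb P(T>s)\sim cs^{-\nu}$ and $\mathbb P(T+T'>s)\sim2cs^{-\nu}$ [11]. Symmetry and these tails force $T+T'$ to have the law of $2^{1/\nu}T$.

The characteristic function $\psi(t)$ of $T$ is a multiple of $|t|^{\nu/2}K_{\nu/2}(|t|)$, where $K_{\nu/2}$ is the modified Bessel function. Hence $\log\psi(t)\sim-|t|$ at infinity. The identity $\psi(t)^2=\psi(2^{1/\nu}t)$ now gives $\nu=1$. ∎

*Proof of Theorem 2.* Write $\widehat F_M=\widehat F_{M,N(M)}$. By Theorem 1(a) and (9), $\mathbb E\|\widehat F_{kM}-\widehat F_M^{*k}\|\to0$ for each $k$. A diagonal argument gives a sequence $M_j$ along which this distance tends to zero for every $k$, on almost every orbit.

Fix such an orbit, and assume the convergence in the theorem. Then

$$\widehat F_{kM_j}(ka_{M_j}+b_{M_j}s)\Rightarrow G^{*k},\qquad \widehat F_{kM_j}(a_{kM_j}+b_{kM_j}s)\Rightarrow G.$$

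By the convergence of types theorem [11], $G^{*k}$ is a shifted and rescaled copy of $G$. Thus $G$ is stable, and Lemma 5 gives the statement about $q$.

Standardized histograms have second moment 1, so their limit has finite variance by Fatou's lemma. The only stable laws with finite variance are Gaussian. ∎

*Proof of Theorem 3.* Let $\varepsilon_0$ be the infimum of $\|G_q*G_q-G'\|$ over $q\in J$ and all $q'$-Gaussians $G'$ with $1\le q'<3$. We claim that $\varepsilon_0>0$.

Otherwise, by compactness of $J$, some sequence $G'_n$ converges uniformly to $G_q*G_q$ with $q\in J$. We may assume that their Student indices $\nu_n$ converge in $[0,\infty]$, where $\infty$ denotes the Gaussian. If the limit is positive, convergence of types shows that $G_q*G_q$ is a $q'$-Gaussian. This contradicts Lemma 5.

Suppose instead that $\nu_n\to0$. A centred Student variable of index $\nu$ satisfies $\mathbb P(T>cs)\ge c^{-\nu}\mathbb P(T>s)$ for $c\ge1$ and $s>0$. Measured from the median, the $7/8$ quantile of $G'_n$ is therefore at least $2^{1/\nu_n}$ times the $3/4$ quantile. But these quantiles converge to those of $G_q*G_q$, which has a positive density. This contradiction proves the claim.

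Put $\varepsilon=\varepsilon_0/4$. Suppose that $\|F_M-G\|\le\varepsilon$ for a $q$-Gaussian $G$ with $q\in J$, and that $\|F_{2M}-G'\|\le\varepsilon$. Then (9) gives

$$\varepsilon_0\le\|G*G-G'\|\le3\varepsilon+o(1),$$

which is impossible for large $M$. ∎

*Proof of Theorem 4.* The criterion is Denker's for strongly mixing sequences [8]. Here (9) takes the place of strong mixing. Necessity holds because $\mathbb Es_M^2=1$, and convergence in law together with convergence of second moments implies uniform integrability.

Conversely, assume uniform integrability, and let $G$ be a subsequential limit law of $s_n$. Fix $k$, put $M=\lfloor n/k\rfloor$, and pass to a further subsequence along which $s_M$ has a limit law $G^{(k)}$. This law has mean 0 and variance 1. By (2), $\sigma_M\to\infty$, so (9) gives

$$(S_n-\mathbb ES_n)/\sigma_M\Rightarrow(G^{(k)})^{*k}.$$

The left side is a sum of $k$ variables distributed as $s_M$, plus a uniformly small term. Its squares are therefore uniformly integrable, and $\sigma_n^2/\sigma_M^2\to k$.

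Thus, for every $k$, $G$ is the law of $k^{-1/2}$ times a sum of $k$ independent variables with law $G^{(k)}$. The laws $G^{(k)}$ inherit uniform square integrability, which gives Lindeberg's condition as $k\to\infty$. Hence $G=\mathcal N(0,1)$. The last assertion follows because a bounded moment of order $p>2$ implies uniform integrability of the squares. ∎

**Comparison with the fitted indices.** The value $q\approx2.464$ reported in [5] for the weakly chaotic 3 dof orbit cannot describe a limit or a plateau for typical chaotic orbits. This does not conflict with the histograms shown there. With the windows formed as described in [5], those fits use window lengths $M\Delta$ of 2.5 to 10 Myr, whereas the reported Lyapunov times are 33 to 67 Myr. Taylor's formula about the mean sampling time $\bar t$ gives

$$\big|S_M/M-\eta(\varphi_{\bar t}w)\big|\le\tfrac1{24}(M\Delta)^2\max|\ddot\eta|.$$

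For short windows, the histogram thus approximates the occupation density of $\eta$ along the orbit.

If a $q$-Gaussian $G$ does appear at a large window length $M$, then (9) determines what follows it:

$$\|F_{kM}-G^{*k}\|\le k\|F_M-G\|+o(1)\qquad\text{for fixed }k.$$

After rescaling, the powers $G^{*k}$ approach a Gaussian for $q\le5/3$, and a stable law of index $\nu$ for $q>5/3$ [21].

**Regular orbits violate the convolution law.** Suppose that $\varphi_\Delta$ acts on an invariant torus as a minimal rotation by $\zeta$, and that $\eta$ is non-constant there with mean $\bar\eta$. Suppose also that $\eta-\bar\eta=h\circ\varphi_\Delta-h$ for a continuous $h$, as holds on smooth Diophantine tori for almost every $\Delta$.

Choose $M,M'\to\infty$ with $M\zeta\to\zeta$ and $M'\zeta\to-\zeta$. After centring, $F_{M+M'}$ tends to a point mass. The convolution $F_M*F_{M'}$ tends instead to the law of the difference of two independent copies of $\eta$. So Theorem 1(b) separates these orbits from chaotic ones, sticky or not.

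**Integrals and maps.** The conclusions do not depend on discrete sampling of a flow.

**Proposition 6.** *Let $h$ be Hölder continuous, and let $S_M$ denote either*

(i) *$\int_0^{M\Delta}h\circ\varphi_t\,dt$ on a chaotic component, with $\varphi_\Delta$ ergodic; or*

(ii) *the sum of $h$ over $M$ iterates of a $C^2$ volume-preserving diffeomorphism of a compact manifold, on an ergodic component with non-zero exponents.*

*Theorems 1–4 hold provided that $\sup_u\mu(|S_M-u|\le c)\to0$ for every $c$.*

*Proof.* In case (i), the shift $\tau$ changes $S^-$ by at most $2\delta\max|h|$. In case (ii), Lemma 3 holds without any shift. All the errors in the proof of Lemma 4 are then bounded, so the stated hypothesis replaces both (1) and (2). The remaining arguments are unchanged. ∎

The hypothesis is automatic if $(S_M-a_M)/b_M$ has a continuous limit law with $b_M\to\infty$. The proof also allows the coordinate $x\in[0,1)$ of the standard map, despite its jump. Indeed, by the Borel–Cantelli lemma, the iterates of $A$ and $B$ at times $\pm n$ eventually stay at distance at least $n^{-2}$ from the jump. The errors in Lemma 4 are then bounded by an almost surely finite random constant, which suffices. Hence no chaotic component of the standard map, at any parameter, has a $q$-Gaussian limit of growing width with $q\ne1,2$.

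## 7 Summary and conclusions

We have analysed the statistic of [5] for almost every orbit with non-zero exponents on a compact energy surface of a rotating galactic potential. For almost every sampling step, the conclusions are as follows.

1. Long windows are asymptotically independent, whatever the sticking times. Their distributions obey a convolution law that fails on regular tori.
2. Only stable laws can be limiting histograms. Of the $q$-Gaussians with $1<q<3$, at most the Cauchy law remains, and normalization by the standard deviation excludes it too.
3. For long windows, a $q$-Gaussian with $q\ne1,2$ cannot form a plateau. One doubling of the window takes it out of the family.
4. Gaussian convergence is equivalent to uniform integrability of $s_M^2$. If weak chaos is to mean the failure of this convergence, it forces all standardized moments of order above 2 to be unbounded.

These results are asymptotic and give no rate, so they do not say at what window length the convolution law sets in for a given galaxy. They do not cover 3 dof orbits with only one positive exponent. That the chaotic orbits occupy positive volume in the model of [5] is supported numerically [18], but is not proved here. Finally, non-Gaussian stable limits do occur in some Hamiltonian billiards [15]. Whether they occur in a barred galaxy potential remains open.

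## References

1. Antonopoulos, Ch., Bountis, T., Basios, V.: Quasi-stationary chaotic states in multi-dimensional Hamiltonian systems. Physica A **390**, 3290–3307 (2011)
2. Bagci, G.B., Oikonomou, T.: A feedback-driven central limit theorem with $q$-Gaussian limits. arXiv:2611.20201 (2026)
3. Barreira, L., Pesin, Ya.: Nonuniform Hyperbolicity. Cambridge University Press (2007)
4. Billingsley, P.: The Lindeberg–Lévy theorem for martingales. Proc. Amer. Math. Soc. **12**, 788–792 (1961)
5. Bountis, T., Manos, T., Antonopoulos, Ch.: Complex statistics in Hamiltonian barred galaxy models. arXiv:1108.5059 (2011)
6. Bountis, A., Veerman, J.J.P., Vivaldi, F.: Cauchy distributions for the integrable standard map. arXiv:2004.12912 (2020)
7. Contopoulos, G., Harsoula, M.: Stickiness effects in chaos. Celest. Mech. Dyn. Astron. **107**, 77–92 (2010)
8. Denker, M.: Uniform integrability and the central limit theorem for strongly mixing processes. In: Dependence in Probability and Statistics. Birkhäuser (1986)
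9. Dolgopyat, D., Dong, C., Kanigowski, A., Nándori, P.: Flexibility of statistical properties for smooth systems satisfying the central limit theorem. arXiv:2006.02191 (2020)
10. Eagleson, G.K.: Some simple conditions for limit theorems to be mixing. Theory Probab. Appl. **21**, 637–642 (1976)
11. Feller, W.: An Introduction to Probability Theory and Its Applications, Vol. II, 2nd edn. Wiley (1971)
12. Gouëzel, S.: Characterization of weak convergence of Birkhoff sums for Gibbs–Markov maps. Israel J. Math. **180**, 1–41 (2010)
13. Hilhorst, H.J., Schehr, G.: A note on $q$-Gaussians and non-Gaussians in statistical mechanics. J. Stat. Mech., P06003 (2007)
14. Ibragimov, I.A., Linnik, Yu.V.: Independent and Stationary Sequences of Random Variables, Chapter 18. Wolters-Noordhoff (1971)
15. Jung, P., Zhang, H.-K.: Stable laws for chaotic billiards with cusps at flat points. Ann. Henri Poincaré **19**, 3815–3853 (2018)
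16. Katok, A., Burns, K.: Infinitesimal Lyapunov functions, invariant cone families and stochastic properties of smooth dynamical systems. Ergodic Theory Dynam. Systems **14**, 757–785 (1994)
17. Ledrappier, F., Young, L.-S.: The metric entropy of diffeomorphisms, Part I. Ann. of Math. **122**, 509–539 (1985)
18. Manos, T., Athanassoula, E.: Regular and chaotic orbits in barred galaxies I. Mon. Not. R. Astron. Soc. **415**, 629–642 (2011)
19. Peligrad, M., Wu, W.B.: Central limit theorem for Fourier transforms of stationary processes. Ann. Probab. **38**, 2009–2022 (2010)
20. Pesin, Ya.B.: Characteristic Lyapunov exponents and smooth ergodic theory. Russian Math. Surveys **32**(4), 55–114 (1977)
21. Prato, D., Tsallis, C.: Nonextensive foundation of Lévy distributions. Phys. Rev. E **60**, 2398–2401 (1999)
22. Thouvenot, J.-P., Weiss, B.: Limit laws for ergodic processes. Stoch. Dyn. **12**, 1150012 (2012)
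23. Tirnakli, U., Borges, E.P.: The standard map: from Boltzmann–Gibbs statistics to Tsallis statistics. Sci. Rep. **6**, 23644 (2016)
24. Tsallis, C.: Introduction to Nonextensive Statistical Mechanics. Springer (2009)
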